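# Online Stretch Minimization with Unknown Job Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online preemptive scheduling to minimize the total stretch, also called slowdown, when the size of a job is learned only on completion. Let $B$ be the ratio of the largest to the smallest size. Bansal, Dhamdhere, Könemann, and Sinha (2003) proved that Shortest Elapsed Time First (SETF) is $O(\log^2 B)$-competitive with speed $1+\varepsilon$, and that every algorithm with constant speed is $\Omega(\log B)$-competitive.

We close this gap with a deterministic $(1+\varepsilon)$-speed $O(\log B)$-competitive algorithm, for every fixed $\varepsilon>0$. The same guarantee holds for each $k$-norm of stretch, where the best known bound was $O(\log^{1+1/k}B)$, and it extends to parallel machines. We also prove that the earlier bounds are tight for SETF, so a different algorithm is necessary. Our algorithm uses virtual chunks resembling those recently used for gradually revealed jobs. It chooses the release dates of the chunks itself and spaces them according to the congestion in which their job has taken part.

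## 1 Introduction

We study a basic question in operating system scheduling: how well can one machine serve jobs that arrive over time and whose sizes are unknown? We measure service by *stretch*, the time a job spends in the system divided by its size [BCM98]. This metric reflects that users tolerate longer waits for larger jobs. With known sizes, Shortest Remaining Processing Time is $2$-competitive for total stretch [MRSG04].

A *non-clairvoyant* algorithm learns a size only when the job completes [MPT94]. For total flow time, slightly more speed makes up for this: SETF, which runs the job that has received the least processing, is $O(1/\varepsilon)$-competitive with speed $1+\varepsilon$ [KP00]. Stretch is harder, because the unknown size also determines how much a job's waiting costs. For $n$ jobs with size ratio $B$, the following is known.

- **Total stretch.** Bansal, Dhamdhere, Könemann, and Sinha [BDKS04] proved a lower bound of $\Omega(\min\{n,B\})$ without extra speed. With speed $1+\varepsilon$, they showed that SETF is $O(\varepsilon^{-5}\log^2 B)$-competitive. They also proved a lower bound of $\Omega(\min\{n,\log B\})$ for every constant speed, even with randomization, and matched the $\log B$ when all jobs arrive together.
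- **Norms of stretch.** Bansal and Pruhs [BP10] considered the $k$-norm, which penalizes starvation more heavily. For fixed $\varepsilon$, they showed that SETF with speed $1+\varepsilon$ is $O(\log^{1+1/k}B)$-competitive. The lower bound is again of order $\log B$.

Both gaps date from 2003. To our knowledge, neither has been narrowed since.

### 1.1 Our Results and Techniques

Our main result matches the lower bound for every fixed $\varepsilon$.

**Theorem 1.** *For all $\varepsilon\in(0,1]$ and $k\ge1$, there is a deterministic non-clairvoyant algorithm that is $(1+\varepsilon)$-speed $O(\varepsilon^{-4-2/k}\min\{n,\log 2B\})$-competitive for the $k$-norm of stretch on a single machine.*

The hidden constant is absolute. The algorithm uses $\varepsilon$ and $k$, but neither $n$ nor $B$. We do not claim that the dependence on $\varepsilon$ is optimal.

A better analysis of SETF cannot give this result.

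**Theorem 2.** *For every $k\ge1$ and every constant speed $s\ge1$, the competitive ratio of SETF for the $k$-norm of stretch is $\Omega(\log^{1+1/k}B)$.*

Our virtual jobs resemble, and take their name from, the chunks in the work of Lindermayr, Schäfer, Schlöter, and Stougie [LSSS26] on flow time with gradually revealed jobs. They cut each job online into *chunks* and let every chunk re-arrive as a virtual job. Following [GKPW26], they then prove excess bounds for the intervals in which only chunks up to a given class are processed. An obstacle in their analysis is that a chunk and its job have different release dates. These dates also differ in our algorithm, which controls the difference.

The earlier analyses of SETF [BDKS04, BP10] also cut a job into pieces, but release them all with the job. A burst of large jobs then congests the machine once on each of $\log B$ scales. In our algorithm, a job pays for the congestion present while it runs, and its later chunks are released further apart the more it has paid. A burst therefore pays for a short while and afterwards proceeds at a low rate. This resembles backoff [MB76] and congestion pricing [KMT98] in networks.

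Delayed chunks may themselves cause congestion. The main step of the analysis bounds this feedback by half of the total congestion, so that it can be absorbed.

The approach also works on several machines.

**Theorem 3.** *For all $\varepsilon\in(0,1]$ and $k\ge1$, there is a deterministic non-clairvoyant $(1+\varepsilon)$-speed $O(\varepsilon^{-4-2/k}\log 2p_{\max})$-competitive algorithm for the $k$-norm of stretch on any number of identical machines with migration, where sizes are integers in $[1,p_{\max}]$.*

The dependence on $p_{\max}$ is again optimal (Proposition 12).

### 1.2 Organization

Section 2 fixes notation. Section 3 proves Theorem 2, and Section 4 presents our algorithm and proves Theorem 1. The appendices contain further related work, the general lower bound, and the proof of Theorem 3.

## 2 Notation and Preliminaries

Job $j$ has a release date $r_j\ge0$ and an integer size $p_j\ge1$. Preemption is free. The job is *active* from $r_j$ until its completion time $C_j$. Its flow time is $F_j=C_j-r_j$ and its stretch is $F_j/p_j$. For a real $k\geq1$, the objective is $\|F/p\|_k=(\sum_j(F_j/p_j)^k)^{1/k}$. An algorithm is *$s$-speed $c$-competitive* if, with speed $s$, its cost is at most $c$ times that of an optimal offline schedule with speed $1$.

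Theorem 1 also covers real sizes if any lower bound $p_0>0$ on them is known. Round sizes up to multiples of $\varepsilon p_0/3$ and apply the theorem with $\varepsilon/3$. This suffices because $(1+\varepsilon/3)^2\le1+\varepsilon$, and the ratio does not depend on $p_0$.

The *class* of a positive integer $x$ is $\lceil\log_2x\rceil$, and the class of a job is the class of its size. Let $L\le\min\{n,\log_2B+2\}$ be the number of classes that contain a job.

For the upper bounds, put $s=1+\varepsilon$ and rescale time. Our algorithm then processes one unit in each *slot* $[t,t+1)$, and the optimum has speed $1/s$. We round release dates up to integers and delay the optimal schedule by one time unit. All flow times are at least $1$, so this changes the ratio by a factor of at most $4$.

We call the delayed schedule the *benchmark*. Let $f_j$ be the flow time of $j$ in the benchmark, $S_j=f_j/p_j\ge1$ its stretch, and $\Lambda_j=[r_j,r_j+f_j)$ its *lifetime*. We use only one property of the benchmark.

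**Fact 4.** *For every interval $I$, the jobs with $\Lambda_j\subseteq I$ have total size at most $|I|/s$.*

## 3 Shortest Elapsed Time First

We first examine the standard algorithm.

> **SETF:** At any time, share the machine equally among the active jobs that have received the least processing.

The following instance shows how a single burst can delay small jobs on many scales.

*Proof of Theorem 2.* Let $h$ be large and $M=\lfloor h^2/(8s)\rfloor$. The instance has two parts.

- The *burst* consists of $h$ jobs of each size $2^0,\dots,2^{2h-1}$, released at time $0$.
- The *stream* contains, for each $0\le\ell<h$ and $M\le i<2M$, one job of size $2^\ell$ released at time $i2^{\ell+1}$.

When SETF completes a stream job of size $2^\ell$, each of the $h^2$ burst jobs of size at least $2^h$ has received at least $2^\ell$ units. This happens no earlier than time $h^22^\ell/s$, while the job was released before $4M2^\ell\le h^22^\ell/(2s)$. Hence all $hM$ stream jobs have stretch at least $4M$, and SETF costs at least $4h^{1/k}M^{1+1/k}$.

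The intervals $[i2^{\ell+1},(i+1)2^{\ell+1})$ of the stream jobs are pairwise disjoint. An offline schedule can run each stream job at rate $1/2$ in its interval, which gives it stretch $2$. It runs the burst at rate $1/2$ in order of size, which gives stretches of at most $4h$. Its cost is at most
$$\big(hM2^k+2h^2(4h)^k\big)^{1/k}\le12h^{1+2/k}.$$
The ratio is $\Omega((h/s)^{1+1/k})$, and $B=2^{2h-1}$. ∎

## 4 Algorithm for General Instances

In the instance above, the burst should have been slowed down once it had congested the first few scales. Our algorithm does this without having to identify bursts. Throughout, let
$$\eta=\varepsilon/24\qquad\text{and}\qquad\delta=\eta^{2+1/k}/8 .$$

### 4.1 The Algorithm

We view job $j$ as a chain of unit-size *chunks* $(j,1),\dots,(j,p_j)$. The class of chunk $(j,x)$ is the class of $x$. For each active job, the algorithm maintains:

- the index $x_j$ of its next chunk, initially $1$;
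- an *account* $\phi_j$, initially $0$;
- a *pace* $q_j=\lfloor\delta\phi_j^{1/k}\rfloor$.

At each integer time $t$, it performs the following steps.

1. Call an active job *eligible* if $t\ge r_j+q_jx_j$. If no job is eligible, idle during this slot.
2. Otherwise, process the next chunk of an eligible job $j$ with the smallest $x_j$, breaking ties arbitrarily.
3. For each $\ell\ge0$, let $h_\ell$ be the number of consecutive slots, ending with the current one, in which chunks of class at most $\ell$ were processed. Add the *payment*
$$\sum_{\ell\ge0}\frac{h_\ell^k}{2^{\ell(k+1)}}$$
to $\phi_j$, and update $q_j$ and $x_j$.

All $h_\ell$ coincide beyond the largest class seen so far, so the sum has a geometric tail and can be computed. The algorithm is non-clairvoyant. A pace changes only when its job is processed, so every job completes. In the analysis, $\phi_j$ denotes the final account.

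### 4.2 Chunks and Busy Intervals

For a chunk $c=(j,x)$, let $q_c$ be the pace of $j$ after its first $x-1$ chunks have been processed. The *release date* of $c$ is
$$r_c=r_j+q_cx .$$
Both $q_c$ and $r_c$ are non-decreasing in $x$, and $q_c^k\le\delta^k\phi_j$. Note that $r_c$ may lie before the completion of the preceding chunk.

An *$\ell$-interval* is a maximal interval in which every slot processes a chunk of class at most $\ell$.

**Observation 5.** *Every chunk $c$ processed in an $\ell$-interval $I=[a,b)$ satisfies $r_c\in I$.*

*Proof.* A chunk is not processed before its release date, so $r_c<b$. Suppose that $r_c\le a-1$. At time $a-1$, the next chunk of the same job is $c$ or a predecessor of $c$. It has class at most $\ell$ and release date at most $a-1$. The job is thus eligible, and the algorithm processes a chunk of class at most $\ell$ in slot $[a-1,a)$. This contradicts the maximality of $I$. ∎

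We define the *congestion* of the schedule as
$$Z=\sum_{\ell\ge0}\ \sum_{\ell\text{-intervals }I}\Big(\frac{|I|}{2^\ell}\Big)^{k+1}.$$
This sum is finite, as the total work is finite. The chunk in the $h$-th slot of an $\ell$-interval pays $h^k/2^{\ell(k+1)}$ for this interval. Therefore
$$\sum_j\phi_j\le Z.\tag{1}$$
The congestion also bounds our objective.

**Lemma 6.** $\sum_j(F_j/p_j)^k\le2^k\sum_j(\delta^k\phi_j+S_j^k)+6\cdot4^kZ$.

*Proof.* Let $j$ have class $\ell$, and let $I=[a,b)$ be the $\ell$-interval in which its last chunk $c$ is processed. Observation 5 gives $F_j\le q_cp_j+|I|$.

If $|I|\le\max\{q_c,S_j\}\,p_j$, then the stretch of $j$ is at most $2\max\{q_c,S_j\}$. The first term covers these jobs.

Otherwise, both $q_cp_j$ and $f_j$ are less than $|I|$, so $\Lambda_j\subseteq[a-|I|,b+|I|)$. Jobs of class $\ell$ are larger than $2^{\ell-1}$. By Fact 4, at most $6|I|/2^\ell$ jobs of this kind belong to a given $\ell$-interval $I$. Each has stretch at most $2|I|/p_j\le4|I|/2^\ell$. Summing over $\ell$ and $I$ gives the second term. ∎

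### 4.3 The Instance Parameters $R_j$

We next assign to each job a pace $R_j$ at which it can do little harm. These numbers appear only in the analysis, and they are the only source of the factor $L$.

**Lemma 7.** *There are positive integers $R_j$ such that*

1. *$\sum_{j:\,t\in\Lambda_j}1/R_j\le\eta$ at every time $t$, and*
2. *$\|R\|_k\le(64L/\eta)\,\|S\|_k$.*

*Proof.* Let $N_j$ be the maximum, over $t\in\Lambda_j$, of the number of jobs in the class of $j$ whose lifetime contains $t$. Set $R_j=\lceil LN_j/\eta\rceil\le2LN_j/\eta$. At any time, each class contributes at most $\eta/L$ to the sum in the first claim, which proves it.

For the second claim, we show that $\|N\|_k\le32\|S\|_k$. Consider one class, with sizes in $(p/2,p]$. Jobs with $N_j\le8S_j$ contribute at most $8^k\sum_jS_j^k$ to $\sum_jN_j^k$.

Let $N_j>8S_j$, and consider the $N_j$ jobs at a time $t$ that attains the maximum. For any $y>0$, those with stretch at most $y$ have lifetimes in $[t-yp,t+yp]$. By Fact 4, there are at most $4y$ of them. Taking $y=N_j/8$, at least $N_j/2$ of the jobs $j'$ satisfy $S_{j'}>N_j/8>S_j$. We split $N_j^k$ equally among these jobs. Each receives at most $2N_j^{k-1}\le2(8S_{j'})^{k-1}$.

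If $j$ charges $j'$, then their lifetimes intersect and $f_j<2f_{j'}$. All jobs that charge $j'$ therefore have lifetimes in one interval of length $5f_{j'}$. By Fact 4, there are at most $10S_{j'}$ of them. Altogether,
$$\sum_jN_j^k\le(8^k+20\cdot8^{k-1})\sum_jS_j^k\le32^k\sum_jS_j^k .\qquad∎$$

### 4.4 Excess Lemmas

We call a chunk of job $j$ *early* if the pace of $j$ is still below $R_j$ after the payment for this chunk. Otherwise it is *late*. The early chunks form a prefix of the job, and
$$\text{the early chunks of }j\text{ pay at most }(R_j/\delta)^k\text{ in total.}\tag{2}$$
Every late chunk $c$ of $j$, except the first, has $q_c\ge R_j$.

We now give each late chunk a time window in which a machine slower than ours could process it.

**Definition (Windows).** For a late chunk $c=(j,x)$, let $\theta_c=\max\{q_c,R_j\}\,x$. The chunk is *reserved* if $\theta_c+R_j\le f_j$, and *lagging* otherwise. Its *window* is $[r_c,r_c+\Delta_c)$, where
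$$\Delta_c=\begin{cases}\theta_c+R_j-q_cx&\text{if }c\text{ is reserved},\\[2pt]\dfrac{\theta_c}{\eta}\sqrt{x/p_j}&\text{if }c\text{ is lagging}.\end{cases}$$

The first lemma shows that the windows do not overload any interval.

**Lemma 8.** *For every interval $I$, at most $(1/s+7\eta)|I|$ late chunks have their window inside $I$.*

*Proof.* The window of a reserved chunk $c$ of $j$ contains $[r_j+\theta_c,\,r_j+\theta_c+R_j)$, and this interval lies in $\Lambda_j$. These intervals are disjoint for different chunks of $j$, because $\theta_c$ grows by at least $R_j$ from one chunk to the next. Hence $j$ contributes at most $|I\cap\Lambda_j|/R_j$ reserved chunks. By Lemma 7, all jobs together contribute at most $\eta|I|$.

Now consider the jobs that have a lagging chunk with window inside $I$. For such a job $j$, let $c=(j,z_j)$ be the last of these chunks. The job contributes at most $z_j$ lagging chunks. From $\Delta_c\le|I|$ we obtain
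$$\theta_c\le\eta|I|\sqrt{p_j/z_j}.$$
Moreover, $r_c-\theta_c\le r_j\le r_c$ and $f_j<\theta_c+R_j\le2\theta_c$. Thus $\Lambda_j\subseteq[r_c-\theta_c,\,r_c+2\theta_c)$, where $r_c\in I$.

For $y\in(0,1]$, it follows that all jobs with $z_j\ge yp_j$ have lifetimes in one interval of length $(1+3\eta/\sqrt y)|I|$. Fact 4 gives
$$\sum_jz_j=\int_0^1\sum_{j:\,z_j\ge yp_j}p_j\,dy\le\frac{|I|}{s}\int_0^1\Big(1+\frac{3\eta}{\sqrt y}\Big)dy\le\Big(\frac1s+6\eta\Big)|I|.\qquad∎$$

The second lemma shows that the windows are short. Its bound does not depend on how many classes the job passes through.

**Lemma 9.** *For every job $j$,*
$$\sum_{c=(j,x)\text{ late}}\frac{\Delta_c^k}{x^{k+1}}\le3\Big(\frac{R_j}{\eta}\Big)^k+2\Big(\frac\delta\eta\Big)^k\phi_j .$$

*Proof.* If the first late chunk is reserved, it has $\Delta_c\le2R_jx$ and contributes at most $(2R_j)^k$. Every other reserved chunk has $\Delta_c=R_j$. These contribute at most $R_j^k\sum_xx^{-2}\le2R_j^k$.

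A lagging chunk has $(\theta_c/x)^k\le R_j^k+\delta^k\phi_j$. So the lagging chunks contribute at most
$$\frac{R_j^k+\delta^k\phi_j}{\eta^k}\sum_{x=1}^{p_j}\frac{(x/p_j)^{k/2}}{x}\le\frac{R_j^k+\delta^k\phi_j}{\eta^k}\sum_{x=1}^{p_j}\frac1{\sqrt{xp_j}}\le\frac{2(R_j^k+\delta^k\phi_j)}{\eta^k}.$$
The claim follows since $2^k+2\le\eta^{-k}$. ∎

A busy interval contains more chunks than Lemma 8 allows for short windows. We use this excess to pay for the interval. For a chunk $c$ processed in the $h$-th slot of an $\ell$-interval $I$, define
$$v(c,I)=\begin{cases}h&\text{if }c\text{ is early},\\ \Delta_c&\text{if }c\text{ is late}.\end{cases}$$

**Lemma 10 (Excess Lemma).** *Every $\ell$-interval $I$ satisfies $|I|^{k+1}\le\eta^{-(k+1)}\sum_cv(c,I)^k$, where the sum is over the chunks processed in $I$.*

*Proof.* Let $I=[a,b)$. By Observation 5, a late chunk processed in $I$ with $\Delta_c\le\eta|I|$ has its window inside $[a,b+\eta|I|)$. We have $1/s\le1-\varepsilon/2=1-12\eta$. By Lemma 8, the number of such chunks is at most
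$$(1/s+7\eta)(1+\eta)|I|\le(1-4\eta)|I|.$$
At most $\eta|I|$ early chunks have $v(c,I)\le\eta|I|$. Since $|I|$ chunks are processed in $I$, at least $\eta|I|$ of them have $v(c,I)>\eta|I|$. ∎

### 4.5 Bounding the Congestion

**Lemma 11.** $Z\le2\eta^{-(k+1)}\sum_j(R_j/\delta)^k+\frac12\sum_j\phi_j$.

*Proof.* Divide the inequality of Lemma 10 by $2^{\ell(k+1)}$, and sum over all $\ell$ and all $\ell$-intervals. The left side becomes $Z$.

On the right, an early chunk contributes exactly its payment. A late chunk $c=(j,x)$ lies in one $\ell$-interval for each $\ell$ with $2^\ell\ge x$, so it contributes at most $2\Delta_c^k/x^{k+1}$. By (2) and Lemma 9,
$$Z\le\eta^{-(k+1)}\sum_j\Big[\Big(\frac{R_j}{\delta}\Big)^k+6\Big(\frac{R_j}{\eta}\Big)^k+4\Big(\frac\delta\eta\Big)^k\phi_j\Big].$$
Since $\delta\le\eta/8$, the second term in the bracket is at most the first. The coefficient of $\phi_j$ is $4\delta^k\eta^{-(2k+1)}=4/8^k\le1/2$. ∎

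**Putting Everything Together.**

*Proof of Theorem 1.* Lemma 11 and (1) give $Z\le4\eta^{-(k+1)}\sum_j(R_j/\delta)^k$. With Lemma 7,
$$Z^{1/k}\le4\eta^{-1-1/k}\delta^{-1}\|R\|_k\le2^{11}\eta^{-4-2/k}L\,\|S\|_k .$$
Lemma 6 and (1) give $\sum_j(F_j/p_j)^k\le2^k\|S\|_k^k+7\cdot4^kZ$. Hence
$$\|F/p\|_k\le2\|S\|_k+28Z^{1/k}=O(\varepsilon^{-4-2/k}L)\,\|S\|_k .$$
Since $L\le\min\{n,\log_2B+2\}$, the theorem follows. ∎

## A Further Related Work

For non-clairvoyant total flow time on one machine without extra speed, the randomized competitive ratio is $\Theta(\log n)$ [MPT94, BL04]. With speed $1+\varepsilon$, weighted flow time admits a constant ratio [BD07]. That result needs the weights as input, so it does not apply to the weights $1/p_j$.

If jobs arrive with size estimates of distortion $\mu$, the optimal ratio is $\Theta(\mu)$ for total flow time [GKPW26] and $\Theta(\mu^2)$ for total stretch [APT22]. Gupta et al. [GKLSY26] allow estimates to arrive during processing. They observe that paying for every chunk, as in [LSSS26], would cost a logarithmic factor in their model, and they avoid this for flow time through a finer analysis. For stretch, Theorem 2 shows that the corresponding loss in the analysis of SETF is real.

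## B Lower Bounds

The following bound is due to [BDKS04] for total stretch on one machine. We include a proof that covers all norms and any number of machines.

**Proposition 12.** *Let $h\ge2$, $k\ge1$ and $s\ge1$. On $m$ identical machines, every randomized non-clairvoyant algorithm with speed $s$ has competitive ratio at least $(h-1)/(8s)$ for the $k$-norm of stretch, on instances with $n=mh$ jobs and sizes in $[1,2^{h-1}]$.*

*Proof.* Release $m$ jobs of each size $2^0,\dots,2^{h-1}$ at time $0$, with uniformly random labels. Running one job of each size on each machine, shortest first, costs at most $2n^{1/k}$.

Fix the algorithm's random bits, a job of size $2^\ell$, and a larger job. Swapping their labels does not change the schedule until one of the two has received $2^\ell$ units. So with probability at least $1/2$, the larger job has received $2^\ell$ units by the time the smaller one completes.

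There are $m(h-1-\ell)$ larger jobs, and the total speed is $ms$. The expected stretch of the smaller job is therefore at least $(h-1-\ell)/(2s)$, and the expected total stretch is at least $n(h-1)/(4s)$. The claim follows from $\|F/p\|_k\ge n^{1/k-1}\|F/p\|_1$. ∎

## C Parallel Machines

We prove Theorem 3 for $m$ machines. In this section, let $L=\lceil\log_2p_{\max}\rceil+1$. Fact 4 now holds with the bound $m|I|/s$.

**The algorithm.** In each slot, process the $m$ eligible jobs with the smallest $x_j$, or all eligible jobs if there are fewer. A slot is *$\ell$-full* if it processes $m$ chunks of class at most $\ell$. In any other slot, every eligible job whose next chunk has class at most $\ell$ is processed.

For each $\ell$, keep a counter, initially $0$. It increases by $1$ in an $\ell$-full slot. In any other slot it decreases by $1/\eta$, but not below $0$. An *$\ell$-interval* is now a maximal run of slots after each of which the counter is positive. A chunk of class at most $\ell$ in the $h$-th slot of an $\ell$-interval pays $h^k/2^{\ell(k+1)}$ for this interval. Paces and eligibility are as before.

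Call an $\ell$-interval *long* if $|I|\ge2^\ell/\eta$, and redefine
$$Z=m\sum_{\ell\ge0}\ \sum_{\text{long }\ell\text{-intervals }I}\Big(\frac{|I|}{2^\ell}\Big)^{k+1}.$$

**The parameters.** Set $R_j=\lceil(L/\eta)\max\{1,N_j/m\}\rceil$. Then $\sum_{j:\,t\in\Lambda_j}1/R_j\le\eta m$ at all times.

In the proof of Lemma 7, the counts $4y$ and $10S_{j'}$ become $4my$ and $10mS_{j'}$. For $N_j>8mS_j$, take $y=N_j/(8m)$ and distribute $(N_j/m)^k$. Each recipient gets at most $(2/m)(8S_{j'})^{k-1}$. This yields $\|N/m\|_k\le32\|S\|_k$, and hence $\|R\|_k=O(L/\eta)\|S\|_k$. Lemma 8 holds with its bound multiplied by $m$. Statement (2) and Lemma 9 are unchanged.

**Payments.** Payments for long intervals sum to at most $Z$. For the other intervals, chunk $(j,x)$ pays at most $\sum_{2^\ell\ge x}\eta^{-k}2^{-\ell}\le2\eta^{-k}/x$. Over job $j$, this sums to at most $2\eta^{-k}L\le2R_j^k$. So (1) becomes
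$$\sum_j\phi_j\le Z+2\sum_jR_j^k.\tag{3}$$

**Excess.** Let $I=[a,b)$ be a long $\ell$-interval. The counter stays positive in $I$, so at most $\eta|I|$ of its slots are not $\ell$-full. Thus at least $(1-\eta)m|I|$ chunks of class at most $\ell$ are processed in $I$.

The slot before $I$ is not $\ell$-full. By the argument of Observation 5, those of the above chunks with $r_c<a$ belong to fewer than $m$ jobs. There are at most $m2^\ell\le\eta m|I|$ of them.

Of the remaining chunks, at most $(1-4\eta)m|I|$ are late with $\Delta_c\le\eta|I|$, and at most $\eta m|I|$ lie in the first $\eta|I|$ slots. Hence at least $\eta m|I|$ chunks have $v(c,I)>\eta|I|$, and
$$m|I|^{k+1}\le\eta^{-(k+1)}\sum_cv(c,I)^k,$$
where $c$ ranges over the chunks of class at most $\ell$ processed in $I$. Summing over long intervals proves Lemma 11 as before. Together with (3), both $Z^{1/k}$ and $(\sum_j\phi_j)^{1/k}$ are $O(\varepsilon^{-4-2/k}L)\|S\|_k$.

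**Stretch.** Let job $j$ have class $\ell$ and last chunk $c$, and put $D=C_j-r_c$, so that $F_j=q_cp_j+D$. If $D<4p_j/\eta$, its stretch is at most $q_c+4/\eta$.

Now let $D\ge4p_j/\eta$. The job is eligible throughout $[r_c,C_j)$, so at most $p_j$ slots of this interval are not $\ell$-full. At time $C_j$, the counter is therefore at least $D-2p_j/\eta\ge D/2$. The last slot of $j$ thus lies in an $\ell$-interval $I=[a,b)$ with $|I|\ge D/2\ge2^\ell/\eta$, which is long. There are two cases.

- If $2|I|\le\max\{q_c,S_j\}\,p_j$, the stretch of $j$ is at most $2\max\{q_c,S_j\}$.
- Otherwise, $F_j\le4|I|$ and $\Lambda_j\subseteq[a-4|I|,b+2|I|)$. At most $14m|I|/2^\ell$ such jobs belong to $I$, each with stretch at most $8|I|/2^\ell$. In total, they contribute at most $14\cdot8^kZ$ to $\sum_j(F_j/p_j)^k$.

Using $q_c^k\le\delta^k\phi_j$ and $S_j\ge1$, we conclude that
$$\|F/p\|_k=O\Big(Z^{1/k}+\Big(\sum_j\phi_j\Big)^{1/k}+\frac{\|S\|_k}{\eta}\Big)=O(\varepsilon^{-4-2/k}L)\,\|S\|_k ,$$
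which proves Theorem 3. ∎
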